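\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\h{{\mathfrak h}}
\def\U{{\mathcal U}}
\def\Khat{{\widehat K}}
\def\phihat{{\widehat \phi}}
\def\psihat{{\widehat \psi}}
\def\id{{\rm id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}

\title[The contact energy-capacity inequality]{The contact energy-capacity inequality without holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the energy-capacity inequality of M\"uller and Spaeth on an arbitrary closed contact manifold.
The symplectization is embedded in Euclidean space, where a displacing isotopy lifts to one that displaces a product of Stiefel manifolds.
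The energy of the latter is bounded from below by a finite-dimensional intersection argument.
No holomorphic curves, sheaves, or infinite-dimensional analysis are used, and no rigidity theorem is quoted.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
A Hamiltonian isotopy that moves a given ball off itself cannot have arbitrarily small energy.
Hofer proved this in Euclidean space \cite{Ho}, and Lalonde and McDuff on general symplectic manifolds \cite{LM}.
M\"uller and Spaeth deduced the following contact version \cite[Theorem~1.1]{MS}, on which their uniqueness theorems rest.
The notation is recalled in Section~\ref{sec:review}.

\begin{thm}[Contact energy-capacity inequality] \label{thm:main}
Let $(M,\xi)$ be a closed contact manifold with a contact form $\alpha$, and let $K \subset M$ be compact with non-empty interior.
There is a constant $C > 0$, depending only on $\alpha$ and $K$, such that
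\[ C e^{-|h|} \le \int_0^1 \max_M |H_t| \, dt \le \| H \|_\alpha \]
whenever the contact isotopy with Hamiltonian $H$ and conformal factor $h$ displaces $K$ at time one.
\end{thm}

The proof in \cite{MS} lifts the isotopy to the symplectization and quotes \cite{LM}.
The difficulty thus lies in the general non-squeezing theorem, which is proved there with holomorphic spheres and an iterated wrapping of balls.
Shelukhin removed the factor $e^{-|h|}$, again by quoting \cite{LM}, see \cite{Shel}, and the Legendrian version in \cite{DRS} also relies on holomorphic curves.
Generating functions and sheaves give energy estimates in special manifolds such as $\R^{2n}$, $\R^{2n} \times S^1$, and cotangent bundles \cite{Vi, Sa, AI}.
We know of no earlier proof without holomorphic curves that covers every closed contact manifold.

We prove Theorem~\ref{thm:main} from scratch.
Besides calculus, we need only Darboux's theorem, the neighborhood theorem for contact submanifolds, and the fact that a compact one-manifold has an even number of boundary points.
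There are two ingredients.
The first is a lower bound for the displacement energy of a product of Stiefel manifolds $\{ z z^* = \delta I \}$ in a space of matrices.
The second is an embedding of the symplectization in that space, along which Hamiltonian flows lift.
In general the curvature of the normal bundle obstructs such a lift.
On Stiefel manifolds in the normal fibers only the trace of the curvature is felt, and we can arrange that it vanishes.

Several of the ideas are borrowed.
The bound for Stiefel manifolds follows, with a better constant, from a theorem that Ziltener proved with holomorphic discs \cite{Zi}.
Our proof of it combines the discrete action of Chaperon \cite{Ch}, in the midpoint form used by Givental and Th\'eret \cite{Gi, Th}, with matrix-valued Lagrange multipliers as in \cite{Fr} and linking as in \cite{BR}.
Embedding in high codimension and thickening in the normal direction is the method of Shende and Nadler--Shende in sheaf theory \cite{Shen, NS}.
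The symplectic form on the normal bundle is Sternberg's coupling form \cite{St}, and lifting a displacement through a reduction appears in \cite{AM}.
Passing to the inverse isotopy before cutting off is a trick of Usher \cite{Us}, brought to contact geometry in \cite{Shel}.

As in \cite{MS}, manifolds are closed unless stated otherwise.
For open manifolds, we obtain the inequality for all Hamiltonians supported in a given compact set, with a constant that depends on this set.
Independence of the set, which \cite{MS} inherits from \cite{LM}, is not recovered here.

Section~\ref{sec:review} fixes conventions.
The two ingredients occupy Sections~\ref{sec:stiefel} and \ref{sec:embedding}, which can be read in either order once the notation at the start of Section~\ref{sec:stiefel} is known.
They are combined in Section~\ref{sec:proof}.
Section~\ref{sec:applications} derives the non-degeneracy and uniqueness theorems of \cite{MS}.

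\section{Review of contact dynamics and symplectization} \label{sec:review}
Let $M$ be closed and connected of dimension $2n - 1$, and $\xi = \ker \alpha$.
A smooth function $H \colon [0,1] \times M \to \R$ generates the contact isotopy $\phi_t$ with $\phi_0 = \id$ and $\alpha (\partial_t \phi_t) = H_t \circ \phi_t$.
Its conformal factor is defined by $\phi_t^* \alpha = e^{h_t} \alpha$, and $|h|$ is the maximum of $|h_t (x)|$ over all $t$ and $x$.
A map \emph{displaces} a set if the set is disjoint from its image.

For a compactly supported time-dependent function $G$ on any manifold, we write
\[ \| G \| = \int_0^1 \max |G_t| \, dt. \]
The norm used in \cite{MS} is $\| H \|_\alpha = \int_0^1 ( \osc H_t + |c_\alpha (H_t)| ) \, dt$, where $c_\alpha$ is the mean value with respect to $\alpha \wedge (d\alpha)^{n-1}$.
Every value of $H_t$ is within $\osc H_t$ of the mean, so $\| H \| \le \| H \|_\alpha$.

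Hamiltonian vector fields are defined by $\iota (X_F) \omega = - dF$.
The symplectization of $M$ is $W = M \times (0,\infty)$ with $\omega = d (r \alpha)$.
The lift
\[ \phihat_t (x,r) = \big( \phi_t (x), e^{-h_t (x)} r \big) \]
preserves $r \alpha$ and is generated by $r H_t$.
Consequently, the inverse isotopy $\phihat_t^{-1}$ is generated by
\begin{align} \label{eqn:inverse}
F_t = - (r H_t) \circ \phihat_t,
\end{align}
and it multiplies the coordinate $r$ by a factor of at least $e^{-|h|}$.

\section{Displacement of Stiefel manifolds} \label{sec:stiefel}
Fix finitely many pairs of integers $k_\mu \le d_\mu$.
Let $E$ be the space of block diagonal complex matrices with blocks of size $k_\mu \times d_\mu$, and $\h$ the space of Hermitian block diagonal matrices with blocks of size $k_\mu \times k_\mu$.
Both carry the inner product $\langle a, b \rangle = {\rm Re} \tr (a^* b)$, whose norm $| \cdot |$ dominates the operator norm.
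The symplectic form on $E$ is $\langle i a, b \rangle$, so that $X_G = i \nabla G$.
For $\delta > 0$, set
\[ Z_\delta = \{ z \in E \mid z z^* = \delta I \}. \]

\begin{pro} \label{pro:stiefel}
If the time-one map $\phi$ of a compactly supported Hamiltonian $G \colon [0,1] \times E \to \R$ displaces $Z_\delta$, then $\| G \| \ge \delta / 3$.
\end{pro}

\begin{proof}
Replacing $G_t (z)$ by $G_t (\sqrt{\delta} z) / \delta$, we may assume $\delta = 1$.
Suppose that $\epsilon = \| G \| < 1/3$.
We write down a function $A$ whose critical points would be discrete trajectories from $Z_1$ to itself.
Since there are none, $A$ decreases at a definite rate along a flow.
This flow then separates two sets that cannot be separated.

\medskip \noindent \emph{Step 1. The discrete action.}
Choose $\gamma > 0$ so that $\phi$ displaces the compact set $Z' = \{ z \mid |z z^* - I| \le \gamma \}$.
For $1 \le j \le m$, put $G^j = \int_{(j-1)/m}^{j/m} G_t \, dt$.
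Call $(y_0, \ldots, y_m)$ a \emph{chain} if
\[ y_j - y_{j-1} = i \nabla G^j \big( \tfrac{1}{2} (y_{j-1} + y_j) \big) \qquad (1 \le j \le m). \]
This is the midpoint rule for the flow of $G$.
Each step has error $O (m^{-2})$, so $|y_m - \phi (y_0)| = O (m^{-1})$ uniformly over all chains.
Fix $m$ so large that no chain has both ends in $Z'$.
Next put $\kappa (t) = t^2 / \sqrt{1 + t^2}$, which is increasing and unbounded for $t \ge 0$.
Fix an integer $\ell$ such that $\ell \, \kappa (\gamma / 5) > 1$ and $p = 1 + \ell + m$ is odd.

Consider closed polygons $z_0, z_1, \ldots, z_p = z_0$ in $E$.
Since $p$ is odd, the midpoints $w_j = \frac{1}{2} (z_j + z_{j+1})$, $0 \le j < p$, are linear coordinates on the space $E^p$ of polygons.
The quadratic form $Q = \frac{1}{2} \sum_j \langle i z_{j+1}, z_j \rangle$ satisfies
\[ dQ = \tfrac{1}{2} \sum_j \langle i (z_{j+1} - z_{j-1}), dz_j \rangle = \sum_j \langle i (z_{j+1} - z_j), dw_j \rangle, \]
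that is, $\nabla_{w_j} Q = i (z_{j+1} - z_j)$.
For $w \in E^p$ and $\eta = (\eta_1, \ldots, \eta_\ell) \in \h^\ell$, define
\begin{align*}
q_\eta (w) & = Q (w) + \sum_{j=1}^\ell \langle \eta_j w_j, w_j \rangle, &
\tau (\eta) & = \sum_{j=1}^\ell \tr \arctan \eta_j, \\
A_0 (w,\eta) & = q_\eta (w) - \tau (\eta), &
A (w,\eta) & = A_0 (w,\eta) + \sum_{j=1}^m G^j (w_{\ell + j}).
\end{align*}
Then $|A - A_0| \le \epsilon$.
For $c \in \h$, let
\[ u (c) = (I - i c)^{-1} (I + i c) = \exp (2 i \arctan c) \]
be its Cayley transform, a unitary matrix.
The equation $\nabla_w A = 0$ says that
\begin{align} \label{eqn:critical}
z_1 = z_0, \quad z_{j+1} = u (\eta_j) z_j \ \ (1 \le j \le \ell), \quad (z_{\ell+1}, \ldots, z_p) \text{ is a chain}.
\end{align}

\medskip \noindent \emph{Step 2. A flow that decreases the action.}
Let $D \subset E^p \times \h^\ell$ be the set where all eigenvalues of all $\eta_j$ lie in $[-2,2]$, and put
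\[ g_j = \nabla_{\eta_j} A = w_j w_j^* - (I + \eta_j^2)^{-1}. \]
Consider a point of $D$ at which $\nabla_w A = 0$.
By (\ref{eqn:critical}), the numbers $|z_j z_j^* - I|$ agree for $0 \le j \le \ell + 1$.
They exceed $\gamma$, because $z_{\ell+1}$ and $z_0$ are the ends of a chain.
Moreover $w_j = (I - i \eta_j)^{-1} z_j$ for $1 \le j \le \ell$, so that
\[ z_j z_j^* - I = (I - i \eta_j) \, g_j \, (I + i \eta_j). \]
Hence $|g_j| > \gamma / 5$ for all $j$, and $\sum_j \kappa (|g_j|) > 1$ at such a point.

It follows that for a sufficiently large constant $T$,
\begin{align} \label{eqn:rate}
T \, |\nabla_w A|^2 + \sum_{j=1}^\ell \kappa (|g_j|) \ge 1 \quad \text{on } D.
\end{align}
Indeed, otherwise there is a sequence in $D$ along which $\nabla_w A \to 0$ and $\sum_j \kappa (|g_j|) < 1$.
The second condition bounds $w_1, \ldots, w_\ell$.
The first then bounds all differences $z_{j+1} - z_j$, and so the sequence is bounded.
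A limit point contradicts the previous paragraph.

Let $\Theta_s$ be the flow of
\[ \dot w = - T \, \nabla_w A, \qquad \dot \eta_j = - g_j \big/ \sqrt{1 + |g_j|^2}. \]
It is complete, since $|\dot \eta_j| < 1$ and $\nabla_w A$ grows at most linearly in $w$ for bounded $\eta$.
Along it, $- dA / ds$ is the left side of (\ref{eqn:rate}).
Thus if all $\eta_j$ have eigenvalues in $(-1,1)$ at a point $x = (w,\eta)$, then
\begin{align} \label{eqn:descent}
\Theta_s (x) \in D \quad \text{and} \quad A (\Theta_s (x)) \le A (x) - s \qquad (0 \le s \le 1).
\end{align}

\medskip \noindent \emph{Step 3. A normal form for $A_0$.}
Put $U (\eta) = u (\eta_\ell) \cdots u (\eta_1)$.
Consider the open set of those $\eta$ for which all eigenvalues of $U (\eta)$ have positive real part, and let $\U$ be its connected component containing $0$.
For $\eta \in \U$ we have $U (\eta) = u (c)$ for a unique $c = c (\eta) \in \h$, which has eigenvalues in $(-1,1)$ and depends smoothly on $\eta$.
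Taking determinants gives $\tau (\eta) - \tr \arctan c \in \pi \Z$, and this difference vanishes because $\U$ is connected.

Write $w = (w_0, w')$.
The equation $\nabla_{w'} q_\eta = 0$ says that $z_{j+1} = u (\eta_j) z_j$ for $1 \le j \le \ell$, and $z_{j+1} = z_j$ for $\ell < j < p$.
It forces $z_0 = u (c) z_1$, and so $w_0 = (I - i c)^{-1} z_1$.
Therefore it has exactly one solution $w' = L_\eta w_0$ for each $w_0$, and in particular the quadratic form $b_\eta = q_\eta (0, \cdot)$ is non-degenerate.
At this solution $\nabla_{w_0} q_\eta = i (z_1 - z_0) = 2 c w_0$, so $q_\eta = \langle c w_0, w_0 \rangle$ by Euler's identity.

The positive and negative spectral subspaces of $b_\eta$ form vector bundles $P^+$ and $P^-$ over $\U$.
Decompose $w' - L_\eta w_0 = \zeta^+ + \zeta^-$ accordingly.
Completing the square, we obtain on $E^p \times \U$
\begin{align} \label{eqn:normal-form}
A_0 = \tr \big( c \, w_0 w_0^* - \arctan c \big) + b_\eta (\zeta^+) + b_\eta (\zeta^-).
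\end{align}

\medskip \noindent \emph{Step 4. Linking.}
Let $\Gamma$ be the zero set of the section
\[ f = \big( w_0 w_0^* - I - c, \ \zeta^- \big) \]
of the bundle $\h \oplus P^-$ over $E^p \times \U$.
Fix $z_* \in Z_1$, and let $\Sigma \subset E^p \times \U$ be the submanifold given by
\[ \eta = (c, 0, \ldots, 0), \qquad w_0 = (I - c)^{1/2} z_*, \qquad \zeta^+ = 0, \]
where $c \in \h$ has eigenvalues in $(-1,1)$ and $\zeta^-$ is arbitrary.
The dimension of $\Sigma$ is the rank of $\h \oplus P^-$.
On $\Sigma$ we have $f = (-2c, \zeta^-)$, so $f |_\Sigma$ has exactly one zero, and this zero is non-degenerate.
Since $|t - \arctan t| \le t^2 / 3$ for $|t| \le 1$, equation~(\ref{eqn:normal-form}) gives
\begin{align} \label{eqn:signs}
A_0 \ge \tfrac{2}{3} |c|^2 + |b_\eta (\zeta^+)| \ \text{ on } \Gamma, \qquad
A_0 \le - \tfrac{2}{3} |c|^2 - |b_\eta (\zeta^-)| \ \text{ on } \Sigma.
\end{align}

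The sets $\Gamma' = \Gamma \cap D \cap \{ A_0 \le 2 \epsilon \}$ and $\Sigma' = \Sigma \cap \{ A_0 \ge - 2 \epsilon \}$ are compact.
Indeed, on both of them $\eta$ is bounded and $|c|^2 \le 3 \epsilon < 1$, which confines $\eta$ to a compact subset of $\U$.
There $b_\eta$ is uniformly definite on $P^\pm$, so (\ref{eqn:signs}) bounds $\zeta^\pm$, while $w_0$ is bounded because $w_0 w_0^* = I \pm c$.

Now let $X = \{ (s,x) \in [0,1] \times \Sigma \mid \Theta_s (x) \in \Gamma \}$.
For $(s,x) \in X$, the estimates (\ref{eqn:descent}), (\ref{eqn:signs}), and $|A - A_0| \le \epsilon$ yield
\[ 0 \le A_0 (\Theta_s (x)) \le A_0 (x) + 2 \epsilon - s \le 2 \epsilon - s. \]
Thus $s < 1$, $x \in \Sigma'$, and $\Theta_s (x) \in \Gamma'$.
In particular, $X$ is compact.
It is the zero set of the section $f (\Theta_s (x))$, which is defined on an open subset of $[0,1] \times \Sigma$.
This section has one non-degenerate zero at $s = 0$ and no zero at $s = 1$.
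After a small generic perturbation, supported near $X$ and away from $s = 0$, its zero set is a compact one-manifold with exactly one boundary point.
This is impossible.
\end{proof}

\section{The symplectization inside Euclidean space} \label{sec:embedding}
We use the following form of the contact neighborhood theorem \cite[Theorem~2.5.15]{Ge}.
A contact diffeomorphism between two compact contact submanifolds that is covered by an isomorphism of their conformal symplectic normal bundles extends to a contact diffeomorphism between neighborhoods.

\begin{lem} \label{lem:lift}
Let $\Khat \subset W$ have non-empty interior.
There exist a space $E$ as in Section~\ref{sec:stiefel}, an open set $O \subset E$, a smooth map $\pi \colon O \to W$, and constants $\delta_0, \lambda > 0$, such that the following holds for $0 < \delta \le \delta_0$.
\begin{enumerate}
\item[(i)] $Z_\delta \subset O$ and $\pi (Z_\delta) \subset \Khat$.
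\item[(ii)] Let $z \in Z_\delta$, and let $F \colon [0,1] \times W \to \R$ be smooth.
Suppose the trajectory of $F$ starting at $\pi (z)$ exists up to time one and stays in $\{ r > \lambda \delta \}$.
Then the trajectory of $F \circ \pi$ starting at $z$ exists in $O$ up to time one, and projects to that of $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an interior point $(x_*, r_*)$ of $\Khat$.

\medskip \noindent \emph{Step 1. The normal bundle.}
Embed $M$ in $\R^N$, and write $\alpha = \sum_{j=1}^N y_j \, dx_j |_M$ with a smooth map $y \colon M \to \R^N$.
Then $x \mapsto (0, x, y (x))$ embeds $M$ as a contact submanifold of $\R^{2N+1}$ with the form $\alpha_0 = dx_0 + \sum y_j \, dx_j$.
Let $\nu$ be its symplectic normal bundle, and choose compatible Hermitian structures on $\nu$ and $\xi$.
The bundle $\nu \oplus \xi = \ker \alpha_0 |_M$ is trivial of complex rank $N$, and hence so is its conjugate $\bar \nu \oplus \bar \xi$.
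Therefore the normal bundle of $M$ in the larger standard space $\R^{2N'+1}$, where $N' = N + 2 N^2$, is isomorphic to
\[ V = \nu^{\oplus (N+1)} \oplus \xi^{\oplus N} \oplus \bar \nu^{\oplus N} \oplus \bar \xi^{\oplus N}. \]
We view $v \in V$ as a block diagonal linear map from $\C^{N+1} \oplus \C^N \oplus \C^N \oplus \C^N$ to a fiber of
\[ B = \nu \oplus \xi \oplus \bar \nu \oplus \bar \xi. \]
Each block has at most as many rows as columns, and $B$ has rank $2N$.

Choose unitary connections on $\nu$ and $\xi$ that are trivial near $x_*$, and give $\bar \nu$ and $\bar \xi$ the conjugate connections.
The curvature $R$ of $B$ then satisfies $\tr R = 0$.
For a tangent vector $Y$ to $V$ at $v$, denote its vertical part by $Y^{\rm v}$, and define a one-form on $V$ by $\beta (Y) = \frac{1}{2} \langle i v, Y^{\rm v} \rangle$.
Computing in a unitary frame that is parallel at the given point, we find
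\[ d\beta (Y_1, Y_2) = \langle i Y_1^{\rm v}, Y_2^{\rm v} \rangle + \tfrac{1}{2} \, {\rm Im} \tr \big( R (Y_1, Y_2) \, v v^* \big). \]
Since $\tr R = 0$, it follows that
\begin{align} \label{eqn:horizontal}
\iota (Y) d\beta = 0 \quad \text{whenever $Y$ is horizontal and } v v^* = \delta I.
\end{align}

\medskip \noindent \emph{Step 2. The embedding.}
The form $\alpha + \beta$ is contact near the zero section of $V$, and the zero section is a contact submanifold with normal bundle $V$.
By the neighborhood theorem, a tube $\{ |v|^2 < \rho \}$ is contact diffeomorphic to an open subset of $\R^{2N'+1}$, with coorientations preserved.
The symplectization of $\R^{2N'+1}$ is a half-space in the standard $\R^{2N'+2}$, since $r \alpha_0 = r \, dx_0 + \sum (r y_j) \, dx_j$.
The substitution $v \mapsto \sqrt{r} \, v$ pulls $r \alpha + \beta$ back to $r (\alpha + \beta)$, and so it identifies the symplectization of the tube with
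\[ O = \{ (x,r,v) \mid (x,r) \in W, \ v \in V_x, \ |v|^2 < \rho r \}, \qquad \Omega = \pi^* \omega + d\beta, \]
where $\pi (x,r,v) = (x,r)$.
Thus $(O,\Omega)$ is an open subset of $\R^{2N'+2}$.

Near $(x_*, r_*, 0)$ the connection is trivial, and $(O,\Omega)$ is the symplectic product of open subsets of $W$ and $V_{x_*}$.
A Darboux chart on $W$ therefore gives a symplectic chart on $O$, centered at this point, with values in $E = \C^n \oplus V_{x_*}$.
Counting $\C^n$ as a block of size $1 \times n$, this is a space as in Section~\ref{sec:stiefel}.

The germ of this chart extends to a symplectic diffeomorphism $\R^{2N'+2} \to E$.
Indeed, after an affine symplectic change of coordinates it is a germ $\chi$ with $\chi (0) = 0$ and $d\chi (0) = \id$.
The isotopy $\chi (t z) / t$ joins the identity to $\chi$, fixes $0$, and is Hamiltonian near $0$, so it suffices to cut off its Hamiltonian.
We use this extension to regard $O$ as an open subset of $E$.
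For all $\delta$ up to some $\delta_0 > 0$, property (i) then holds, and the points of $Z_\delta$ satisfy $v v^* = \delta I$.

\medskip \noindent \emph{Step 3. Lifting trajectories.}
Put $\lambda = 2N / \rho$.
In the situation of (ii), let $z (t)$ be the parallel transport of $z$ along the trajectory of $F$.
The connection is unitary, so $v v^* = \delta I$ along $z (t)$.
In particular $|v|^2 = 2 N \delta < \rho r$, and $z (t)$ stays in $O$.
By (\ref{eqn:horizontal}),
\[ \iota (\dot z) \Omega = \pi^* \big( \iota (X_{F_t}) \omega \big) = - d (F_t \circ \pi), \]
so $z (t)$ is a trajectory of $F \circ \pi$.
\end{proof}

\section{The contact energy-capacity inequality} \label{sec:proof}
Theorem~\ref{thm:main} is the case $\Khat = K \times [1,2]$ of the next statement.

\begin{thm} \label{thm:lifted}
Let $\Khat \subset W$ be compact with non-empty interior.
There is a constant $C > 0$, depending only on $\alpha$ and $\Khat$, such that $\| H \| \ge C e^{-|h|}$ whenever $\phihat_1$ displaces $\Khat$.
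\end{thm}

\begin{proof}
Choose $r_-, r_+ > 0$ with $r_- < r < r_+$ on $\Khat$.
Apply Lemma~\ref{lem:lift}, and put
\[ \delta = e^{-|h|} \min (\delta_0, r_- / \lambda). \]
Let $F$ be the Hamiltonian (\ref{eqn:inverse}) of $\phihat_t^{-1}$.
Its trajectories starting in $\Khat$ stay in $\{ r > e^{-|h|} r_- \}$, and hence in $\{ r > \lambda \delta \}$.
By the lemma, each $z \in Z_\delta$ is the initial point of a trajectory $z (t)$ of $F \circ \pi$ with $\pi (z (t)) = \phihat_t^{-1} (\pi (z))$.
Since $\phihat_1^{-1}$ also displaces $\Khat$, we have $z (1) \notin Z_\delta$.

The points $(t, z (t))$, for $0 \le t \le 1$ and $z \in Z_\delta$, form a compact subset of the open set
\[ \{ (t,y) \in [0,1] \times O \mid r (\phihat_t (\pi (y))) < r_+ \}. \]
On this open set, $|F_t \circ \pi| \le r_+ \max |H_t|$ by (\ref{eqn:inverse}).
Multiply $F \circ \pi$ by a cut-off function with values in $[0,1]$ that has compact support in the open set and equals $1$ near the compact subset.
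The result is a compactly supported Hamiltonian $G$ on $E$, with $\| G \| \le r_+ \| H \|$, whose time-one map displaces $Z_\delta$.
Proposition~\ref{pro:stiefel} gives
\[ \| H \| \ge \frac{\delta}{3 r_+} = \frac{\min (\delta_0, r_- / \lambda)}{3 r_+} \, e^{-|h|}. \qedhere \]
\end{proof}

Compactness of $M$ was needed only to have a tube of constant radius $\rho$.
Suppose instead that $M$ is open, and that $H$ is supported in a compact subset $S$ of its interior.
The Moser argument behind the neighborhood theorem still provides such a tube over a neighborhood of $S$, and all trajectories considered above stay over $S$.
The same proof thus gives $\| H \| \ge C e^{-|h|}$, with $C$ depending in addition on $S$.
This is the form needed for topological contact dynamics on open manifolds, where the approximating sequences have a common compact support \cite[Section~6]{MS}.

\section{The bi-invariant metric and the uniqueness theorem} \label{sec:applications}
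We conclude with the two principal consequences drawn in \cite{MS}, which now also have elementary proofs.
The deductions are essentially those given there.

Let $\phi$ be the time-one map of an isotopy that preserves $\alpha$.
Its Banyaga--Donato energy \cite{BD} is the infimum of
\[ \int_0^1 \osc H_t \, dt + \left| \int_0^1 c_\alpha (H_t) \, dt \right| \]
over the Hamiltonians of all such isotopies ending at $\phi$.

\begin{cor}[{\cite[Theorem~1.2]{MS}}]
If $\phi \ne \id$, then its Banyaga--Donato energy is positive.
\end{cor}

\begin{proof}
Replace $H_t$ by $H_t - c_\alpha (H_t) + \int_0^1 c_\alpha (H_s) \, ds$.
This composes the isotopy with a loop of Reeb maps, so the time-one map is unchanged, and the quantity above becomes $\| H \|_\alpha$.
Since $h = 0$ and $\phi$ displaces a small closed ball, Theorem~\ref{thm:main} applies.
\end{proof}

The second consequence says that a topological contact Hamiltonian determines its isotopy and its conformal factor.

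\begin{cor}[{\cite[Section~6]{MS}}]
Let $\phi_t^k$ and $\psi_t^k$ be sequences of contact isotopies with Hamiltonians $H^k$ and $F^k$ and conformal factors $h^k$ and $f^k$.
Suppose that $\| H^k - F^k \|_\alpha \to 0$, and that $\phi^k$, $\psi^k$, $h^k$, $f^k$ converge uniformly to $\phi$, $\psi$, $h$, $f$, respectively.
Then $\phi = \psi$ and $h = f$.
\end{cor}

\begin{proof}
Otherwise the limits $\phihat_s$ and $\psihat_s$ of the lifts differ at some time $s$.
They then map a small closed ball $\Khat \subset W$ to disjoint sets, and hence $(\phihat_s^k)^{-1} \circ \psihat_s^k$ displaces $\Khat$ for large $k$.
The contact isotopies $(\phi_t^k)^{-1} \circ \psi_t^k$ have uniformly bounded conformal factors, and their Hamiltonians $e^{-h_t^k} (F_t^k - H_t^k) \circ \phi_t^k$ tend to zero in norm.
After rescaling the time interval $[0,s]$ to $[0,1]$, this contradicts Theorem~\ref{thm:lifted}.
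\end{proof}

\begin{thebibliography}{DRS20}

\bibitem[AI20]{AI} T.~Asano and Y.~Ike, \emph{Persistence-like distance on Tamarkin's category and symplectic displacement energy}, J. Symplectic Geom. \textbf{18} (2020).

\bibitem[AM13]{AM} M.~Abreu and L.~Macarini, \emph{Remarks on Lagrangian intersections in toric manifolds}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem[BD06]{BD} A.~Banyaga and P.~Donato, \emph{Lengths of contact isotopies and extensions of the Hofer metric}, Ann. Global Anal. Geom. \textbf{30} (2006).

\bibitem[BR79]{BR} V.~Benci and P.~H. Rabinowitz, \emph{Critical point theorems for indefinite functionals}, Invent. Math. \textbf{52} (1979).

\bibitem[Cha84]{Ch} M.~Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984).

\bibitem[DRS20]{DRS} G.~Dimitroglou Rizell and M.~G. Sullivan, \emph{An energy-capacity inequality for Legendrian submanifolds}, J. Topol. Anal. \textbf{12} (2020), arXiv:1608.06232.

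\bibitem[Fra04]{Fr} U.~Frauenfelder, \emph{The Arnold--Givental conjecture and moment Floer homology}, Int. Math. Res. Not. (2004), no.~42.

\bibitem[Gei08]{Ge} H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[Giv90]{Gi} A.~B. Givental, \emph{Nonlinear generalization of the Maslov index}, Theory of singularities and its applications, Adv. Soviet Math., vol.~1, Amer. Math. Soc., 1990.

\bibitem[Hof90]{Ho} H.~Hofer, \emph{On the topological properties of symplectic maps}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990).

\bibitem[LM95]{LM} F.~Lalonde and D.~McDuff, \emph{The geometry of symplectic energy}, Ann. of Math. (2) \textbf{141} (1995), arXiv:math/9306216.

\bibitem[MS11]{MS} S.~M\"uller and P.~Spaeth, \emph{Topological contact dynamics I: symplectization and applications of the energy-capacity inequality}, arXiv:1110.6705.

\bibitem[NS20]{NS} D.~Nadler and V.~Shende, \emph{Sheaf quantization in Weinstein symplectic manifolds}, arXiv:2007.10154.

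\bibitem[San11]{Sa} S.~Sandon, \emph{Contact homology, capacity and non-squeezing in $\R^{2n} \times S^1$ via generating functions}, Ann. Inst. Fourier \textbf{61} (2011), arXiv:0901.3112.

\bibitem[She17]{Shel} E.~Shelukhin, \emph{The Hofer norm of a contactomorphism}, J. Symplectic Geom. \textbf{15} (2017), arXiv:1411.1457.

\bibitem[She21]{Shen} V.~Shende, \emph{Microlocal category for Weinstein manifolds via the h-principle}, Publ. Res. Inst. Math. Sci. \textbf{57} (2021).

\bibitem[Ste77]{St} S.~Sternberg, \emph{Minimal coupling and the symplectic mechanics of a classical particle in the presence of a Yang--Mills field}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977).

\bibitem[Th\'e98]{Th} D.~Th\'eret, \emph{Rotation numbers of Hamiltonian isotopies in complex projective spaces}, Duke Math. J. \textbf{94} (1998).

\bibitem[Ush15]{Us} M.~Usher, \emph{Observations on the Hofer distance between closed subsets}, Math. Res. Lett. \textbf{22} (2015).

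\bibitem[Vit92]{Vi} C.~Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. \textbf{292} (1992).

\bibitem[Zil10]{Zi} F.~Ziltener, \emph{Coisotropic submanifolds, leaf-wise fixed points, and presymplectic embeddings}, J. Symplectic Geom. \textbf{8} (2010), arXiv:0811.3715.

\end{thebibliography}

\end{document}
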